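# The Donsker Problem for State-Dependent Lévy Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pure-jump Markov process on the torus is observed at $n$ times a fixed distance $\Delta$ apart. Its Lévy kernel is unknown, depends on the current state, and may have infinite activity of Gamma type. For smooth positive kernels without aliasing, we determine exactly the classes of test functions over which the kernel can be estimated with a functional central limit theorem at rate $\sqrt n$. They are the classes that the derivative of the operator logarithm maps onto a pregaussian subset of $L^2$. One explicit estimator is efficient over every such class, and no regular estimator exists over any other. For jump sizes, the local activity must lie below $1/(2\Delta)$, but only at one end of the jump. For jumps from one box to another, the threshold is $1/\Delta$ and applies to the harmonic mean of the activities at the two ends.

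*MSC 2020:* 62M05, 60F17, 60J76, 47G30.

*Key words and phrases:* Lévy kernel, low-frequency observations, uniform central limit theorem, operator logarithm, pseudo-differential operators.

## 1 Introduction

Nickl and Reiß (2012) showed that the tail function of a Lévy measure can be estimated from low-frequency data much as a distribution function is estimated from a sample. Their estimator converges at rate $\sqrt n$, with a Gaussian limit in the supremum norm, although the problem is nonlinear and ill-posed. The result rests on translation invariance. The increments are independent, and the logarithm of their characteristic function reveals the jump measure.

This article treats processes whose jumps depend on the current position. The unknown is then a kernel $\nu(x,y)$, the observations are dependent, and no Fourier formula recovers $\nu$. We show that a Donsker theorem still holds, in every dimension and without reversibility. We also give a necessary and sufficient condition for it and identify the limit as the efficient one.

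For Lévy processes, the subject goes back to Buchmann and Grübel (2003) and Neumann and Reiß (2009). Trabs (2015) proved that the Nickl–Reiß estimator is efficient. Nickl, Reiß, Söhl and Trabs (2016) treated high-frequency data, and Coca (2018) and Nickl and Söhl (2019) treated compound Poisson processes.

State-dependent Lévy kernels have been estimated when $\Delta\to0$, so that individual jumps become visible (Ueltzhöfer 2013). For fixed $\Delta$ there are results on finite state spaces (Bladt and Sørensen 2005; Crommelin and Vanden-Eijnden 2009) and for affine processes (Belomestny 2011). Recovering a generator from an estimated transition operator is also the approach of Gobet, Hoffmann and Reiß (2004) to scalar diffusions. We know of no earlier $\sqrt n$-limit theorem at low frequency for a nonparametric state-dependent Lévy kernel on a continuous state space.

Three ideas drive the proof. First, the transition operator $P$ is a pseudo-differential operator of variable order, and all its complex powers exist. Second, the derivative of $\log$ at $P$ is a contour integral of these powers. Moving the contour shifts the ill-posedness between the departure point and the arrival point of a jump. This explains the new thresholds, and together with pseudo-locality (an idea taken from Nickl and Reiß) it controls the singularity of $P$ on the diagonal. Third, spectral smoothing almost commutes with this derivative, so the estimator has subgaussian increments in the intrinsic metric of its limit. That modified empirical processes can converge under pregaussianity alone is known in other settings (Radulović and Wegkamp 2000; Mendelson and Zinn 2006; Giné and Nickl 2008).

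Section 2 states the main result. Section 3 discusses the assumptions and gives explicit thresholds. Section 4 contains the proofs.

## 2 The Setting and Main Result

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, and consider the Markov process with generator
$$Lf(x)=\int_{\mathbb T}(f(y)-f(x))\,\nu(x,y)\,dy,\qquad f\in C^\infty(\mathbb T).$$
We observe its positions $X_0,\dots,X_n$ at times $0,\Delta,\dots,n\Delta$. The initial law is arbitrary. We want to estimate
$$\nu(F)=\iint F(x,y)\,\nu(x,y)\,dx\,dy$$
for real functions $F$ that vanish near the diagonal. The transpose of an operator $T$ for the pairing $\int fg$ is written $T^\top$.

**1 Assumption.**

(a) On $\{x\ne y\}$ the kernel $\nu$ is smooth and bounded below by a positive constant. For all multi-indices $\beta,\gamma$ and $0<|z|\le1/2$,
$$|\partial_x^\beta\partial_z^\gamma\,\nu(x,x+z)|\le C_{\beta\gamma}|z|^{-d-|\gamma|}.$$

(b) For some smooth weight $\varpi>0$, the operator $L-\varpi^{-1}L^\top\varpi$ has norm less than $2\pi/\Delta$ on $L^2(\varpi)$.

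By (a), the maximal activity
$$\bar\alpha=\limsup_{r\to0}\ \sup_x\ \frac1{\log(1/r)}\int_{|y-x|>r}\nu(x,y)\,dy$$
is finite. Let $P=e^{\Delta L}$ be the transition operator. We shall see that the invariant density $\mu$ is smooth and positive, and that $R_s=(P+s)^{-1}$ exists on $C^\infty(\mathbb T)$ for $s>0$. Put $M(dx,dy)=\mu(x)\,dx\,P(x,dy)$.

**The estimator.** Let $V_U$ be the space of real trigonometric polynomials with frequencies $|k|_\infty\le U$, and let $\Pi_U$ be the projection onto it. Fix an even $\kappa\in C_c^\infty((-1,1)^d)$ equal to one near zero. Let $K_U$ be the Fourier multiplier $\kappa(k/U)$, and write $F_U=(K_U\otimes K_U)F$.

Define $\hat P:V_{2U}\to V_{4U}$ by least squares:
$$\hat Pu=\operatorname*{argmin}_{v\in V_{4U}}\ \sum_{i=1}^n\big(u(X_i)-v(X_{i-1})\big)^2 .$$
With $^+$ the Moore–Penrose inverse and $(e_j)$ an orthonormal basis of $V_U$, set
$$\hat L=\frac1\Delta\int_0^\infty\Big(\frac1{1+s}-(\hat P+s)^+\Big)ds\ \text{ on }V_U,\qquad
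\hat\nu_n(F)=\sum_{j,l}\langle F_U,e_j\otimes e_l\rangle\langle e_j,\hat Le_l\rangle .$$
We put $\hat\nu_n=0$ if $\hat P$ is not unique, or if $\hat P+s$ fails to be injective for some $s\ge0$.

**The deconvolution operator.** The transposed derivative of $\log$ at $P$ is
$$\mathcal D=\int_0^\infty R_s^\top\otimes R_s\,ds .$$
It acts on smooth functions and on distributions on $\mathbb T^2$. For smooth $F$ let
$$\zeta_F(x,y)=\frac1{\Delta\mu(x)}\Big(\mathcal DF(x,y)-\int\mathcal DF(x,y')P(x,dy')\Big).$$
If $F\in L^2$ vanishes near the diagonal and $\mathcal DF\in L^2$, then $\zeta_F:=\lim_{U}\zeta_{F_U}$ exists in $L^2(M)$ (Proposition 7).

A subset of $L^2(\mathbb T^2)$ is *pregaussian* if white noise $\mathbb W$ has a bounded, uniformly continuous version on it.

For $b\in C^\infty(\mathbb T^2)$, the kernels $\nu_{n,b}=\nu+b/\sqrt n$ satisfy Assumption 1 for large $n$. Estimators $T_n$ are *regular* in $\ell^\infty(\mathcal F)$ if $\sqrt n(T_n-\nu_{n,b})$ converges in law under $\nu_{n,b}$ to a tight limit that does not depend on $b$. The initial law is kept fixed under these alternatives.

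**2 Theorem.** *Grant Assumption 1, and let $U=U_n\asymp n^\delta$ with $0<\delta<1/(20(d+\Delta\bar\alpha))$. Let $\mathcal F$ be a bounded subset of $L^2(\mathbb T^2)$ whose elements vanish on $\{|x-y|<\rho\}$ for some $\rho>0$. The following are equivalent.*

(i) *$\mathcal D\mathcal F$ is a pregaussian subset of $L^2(\mathbb T^2)$.*

(ii) *There is a regular estimator of $\nu$ in $\ell^\infty(\mathcal F)$.*

*If they hold, then $\hat\nu_n$ is regular and*
$$\sqrt n(\hat\nu_n-\nu)\to^{\mathcal L}\mathbb G\quad\text{in }\ell^\infty(\mathcal F),$$
*where $\mathbb G$ is tight, centred and Gaussian with covariance $\int\zeta_F\zeta_{F'}\,dM$. The limit of any regular estimator is the sum of $\mathbb G$ and an independent variable.*

*If $\mathcal DF\notin L^2$ for some $F\in\mathcal F$, then for every $R>0$ there is a $b$ such that all estimators $T_n$ satisfy*
$$\liminf_n\ \max_{\nu'\in\{\nu,\nu_{n,b}\}}\Pr\nolimits_{\nu'}\big(\sqrt n\,|T_n-\nu'(F)|>R\big)\ge\tfrac13 .\tag{2.1}$$

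## 3 Discussion

### 3.1 The regularity conditions

Assumption 1(a) allows a Gamma-type singularity whose strength depends on the state and on the direction of the jump. The activity may be finite in one region and infinite in another.

Assumption 1(b) excludes aliasing. It holds for every reversible process, with $\varpi=\mu$. It also holds for every kernel as in (a) once $\Delta$ is small enough, because $L-L^\top$ is bounded by (4.3). The constant $2\pi$ cannot be increased. For $d=1$ and large $C$, the two kernels $C\pm(2\pi/\Delta)\sin2\pi(y-x)$ have the same $P$, and $\|L-L^\top\|=2\pi/\Delta$ for both.

### 3.2 Examples

**Finite activity.** If $\nu$ is smooth on all of $\mathbb T^2$, then $L$, $\mathcal D$ and $\mathcal D^{-1}$ are bounded on $L^2$, by Lemma 6. Condition (i) then says that $\mathcal F$ itself is pregaussian.

**Lévy processes.** Suppose $\nu(x,y)$ depends only on $y-x$, and let $\varphi$ be the characteristic function of the increments. For $F(x,y)=f(y-x)$ we get
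$$\mathcal DF(x,y)=h(y-x),\qquad \hat h(k)=\hat f(k)/\varphi(k),\qquad \zeta_F=h(y-x)/\Delta .$$
So $\mathbb G$ has the periodic form of the Nickl–Reiß covariance.

By Section 4.5, $\zeta_F$ is a limit of scores. Averaging these over translations shows that it is a limit of scores of the Lévy submodel. Thus knowing that the process is a Lévy process does not lower the asymptotic variance.

**Variable activity.** Suppose that, uniformly in $x$,
$$\frac1{\log(1/r)}\int_{|y-x|>r}\nu(x,y)\,dy\to\alpha(x)\qquad(r\to0).\tag{3.1}$$
Then $\alpha$ is continuous. For a Gamma process it is the usual shape parameter. A *box* is a product of $d$ arcs with lengths in $(0,1)$. Write $\mathrm{hm}(a_1,a_2)=2a_1a_2/(a_1+a_2)$, with $\mathrm{hm}(0,0)=0$.

**3 Theorem.** *Grant Assumption 1 and (3.1), and let $g\in C^\infty(\mathbb T)$.*

(a) *Let $K_1,K_2$ be disjoint compact sets. Condition (i) holds for $\{1_A\otimes1_B:A\subset K_1,\ B\subset K_2\text{ boxes}\}$ if*
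$$\mathrm{hm}\big(\max_{K_1}\alpha,\max_{K_2}\alpha\big)<1/\Delta .$$
*If $\mathrm{hm}(\alpha(x),\alpha(y))>1/\Delta$ for some $x\in\partial A$ and $y\in\partial B$, then (2.1) holds for $1_A\otimes1_B$.*

(b) *Let $K\not\ni0$ be compact. Condition (i) holds for $\{g(x)1_B(y-x):B\subset K\text{ a box}\}$ if*
$$\min(\alpha(x),\alpha(x+z))<1/(2\Delta)\quad\text{for all }x\in\operatorname{supp}g,\ z\in K.$$
*If this minimum exceeds $1/(2\Delta)$ for some $x$ with $g(x)\neq0$ and some $z\in\partial B$, then (2.1) holds for $g(x)1_B(y-x)$.*

(c) *If $K$ is compact and disjoint from $\operatorname{supp}g$, then (i) holds for $\{g\otimes1_B:B\subset K\text{ a box}\}$, whatever the activity.*

For constant $\alpha$, part (b) gives the Nickl–Reiß threshold $\alpha\Delta<1/2$, while part (a) allows twice as much activity.

### 3.3 Extensions and perspectives

We assume a smooth kernel, a periodic state space and no drift. Theorem 2 therefore does not contain the theorem of Nickl and Reiß, which holds on the line under much less regularity. We have not determined the minimal smoothness, and the range of $\delta$ is not optimised. Theorem 3 leaves the cases of equality to the exact criterion (i).

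In this smooth model, (2.1) rules out the rate $\sqrt n$ itself but not nearby rates. Indeed, (4.13) and (4.14) give an error $O_P(n^{-1/2+C\delta})$ for every $F\in\mathcal F$. Minimax rates for kernels of finite smoothness remain open.

## 4 Proofs

Replacing $L$ by $\Delta L$, we take $\Delta=1$. Put $m=2\bar\alpha+1$ and $Jf=\int f$. Throughout, $\varepsilon>0$ is arbitrarily small, $\|\cdot\|$ is an $L^2$-norm or the corresponding operator norm, and $H^r$ is the Sobolev space on $\mathbb T$. We write $O(U^{-\infty})$ for a term that is $O(U^{-N})$ for every $N$. Operators are paired with smooth functions on $\mathbb T^2$ by $\langle T,f\otimes g\rangle=\int fTg$.

### 4.1 Complex powers of the transition operator

Let $S^r$ be the class of symbols with $|\partial_x^\beta\partial_\xi^\gamma\sigma|\lesssim\langle\xi\rangle^{r-|\gamma|}$, and let $S^{r+}=\bigcap_\varepsilon S^{r+\varepsilon}$. Put $\mathrm{Op}(\sigma)f=\sum_k\sigma(x,k)\hat f(k)e^{2\pi ik\cdot x}$ and $D=\nabla/(2\pi i)$. We use three standard facts, all uniform over bounded sets of symbols (Ruzhansky and Turunen 2010, Chapter 4). For $\sigma\in S^r$ and $\sigma'\in S^{r'}$:

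- $\mathrm{Op}(\sigma)$ maps $H^{s+r}$ to $H^s$.
- Its transpose has symbol $\sigma(x,-\xi)$ modulo $S^{r-1}$.
- $\mathrm{Op}(\sigma)\mathrm{Op}(\sigma')$ has symbol $\sum_{|\gamma|<N}\partial_\xi^\gamma\sigma\,D_x^\gamma\sigma'/\gamma!$ modulo $S^{r+r'-N}$.

Write $\mathrm{ad}_AT=AT-TA$. In the spirit of Beals (1977), say that a family of operators $T$ has *order $r$* if
$$\mathrm{ad}_{D_j}^NT:H^{s+r}\to H^s\qquad\text{and}\qquad \mathrm{ad}_\chi^NT:H^{s+r-N/2}\to H^s$$
are bounded uniformly over the family, for each $s$, $j$, $N\ge0$ and smooth function $\chi$. Bounded sets in $\mathrm{Op}(S^r)$ have order $r$. Orders add under composition and are preserved by transposition.

A family of finite order satisfies, uniformly and for every $s$,
$$\chi_1T\chi_2:H^{-s}\to H^s\ \text{ is bounded if }\operatorname{supp}\chi_1\cap\operatorname{supp}\chi_2=\emptyset,\tag{4.1}$$
$$\|(I-\Pi_{2U})T\Pi_U\|_{L^2\to H^s}=O(U^{-\infty}).\tag{4.2}$$
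For (4.1), take $\chi=1$ on $\operatorname{supp}\chi_1$ and $\chi=0$ on $\operatorname{supp}\chi_2$; then $\chi_1T\chi_2=\chi_1(\mathrm{ad}_\chi^NT)\chi_2$. For (4.2), note that the Fourier matrix of $T$ is $O(\langle l\rangle^r\langle k-l\rangle^{-N})$.

Choose $0\le\omega_0\in C_c^\infty((-1,1)^d)$ whose integer translates sum to one. Then $L=\mathrm{Op}(\psi)$ with
$$\psi(x,\xi)=\int(e^{2\pi i\xi\cdot z}-1)\,\omega_0(z)\,\nu(x,x+z)\,dz .$$
For large $|\xi|$, cut this integral and its derivatives smoothly at $|z|\approx1/|\xi|$. Bound the inner part directly, and integrate the oscillating outer part by parts. Assumption 1(a) gives
$$\partial_x^\beta\psi=-\int_{|z|>1/|\xi|}\partial_x^\beta\nu(x,x+z)\,dz+O(1),\qquad
\partial_x^\beta\partial_\xi^\gamma\psi=O(|\xi|^{-|\gamma|})\quad(\gamma\ne0).\tag{4.3}$$
Hence $\psi\in S^{0+}$, $\operatorname{Im}\psi\in S^0$, and $0\le-\operatorname{Re}\psi\le(\bar\alpha+\varepsilon)\log\langle\xi\rangle+C_\varepsilon$.

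**4 Lemma.** *There is a holomorphic group $(P^z)_{z\in\mathbb C}$ on $C^\infty(\mathbb T)$ with $\partial_zP^z=LP^z=P^zL$. It and its transpose have the following properties.*

(a) *For $t_0\ge0$, the family $\{P^t:-t_0\le t\le1\}$ has order $\bar\alpha t_0+\varepsilon$.*

(b) *For some $\theta<\pi$, the family $\{e^{-\theta|\tau|}P^{i\tau}:\tau\in\mathbb R\}$ is bounded on each $H^s$ and has order $\varepsilon$.*

(c) *$\|P^tK_UP^{-t}-K_U\|\lesssim U^{-3/4}$ for $|t|\le1$.*

(d) *Assume (3.1), and let $0\le t\le1$. If $\alpha\le a$ on $\operatorname{supp}\chi$, then $P^{-t}\chi$ maps $H^{at+\varepsilon}$ to $L^2$. If $\alpha\ge a$ there, then $\chi P^t$ maps $L^2$ to $H^{at-\varepsilon}$. Both bounds are uniform in $t$.*

*Proof.* We use the classical parametrix method for evolution equations (Kumano-go 1981). Put $q_0=1$, and for $j\ge1$ define $q_j$ by $q_j(0)=0$ and
$$\partial_zq_j=\sum_{1\le|\gamma|\le j}\frac{\partial_\xi^\gamma\psi}{\gamma!}\,(D_x+zD_x\psi)^\gamma q_{j-|\gamma|}.$$
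Then $q_j$ is a polynomial in $z$ with coefficients in $S^{-j+}$. Let $E_N(z)=\mathrm{Op}(e^{z\psi}\sum_{j<N}q_j)$.

For $|z|\le z_0$ this symbol is bounded in $S^{\bar\alpha z_0+\varepsilon}$. By the composition formula, $Y=(\partial_z-L)E_N$ has symbol bounded in $S^{\bar\alpha z_0+1-N}$. Let $*$ denote convolution along $[0,z]$. For large $N$, the Volterra series in
$$P^z=E_N(z)+\Big(E_N*\sum_{k\ge1}(-Y)^{*k}\Big)(z)$$
converges on every Sobolev space. It solves $\partial_zP^z=LP^z$ with $P^0=I$, and $P^z-E_N(z)$ gains at least $N-2\bar\alpha z_0-2$ derivatives.

The same construction gives a solution $\tilde P^z$ for $L^\top$. If $u$ is smooth and $\partial_wu=Lu$, then $\langle u(w),\tilde P^{z-w}g\rangle$ is constant in $w$. So solutions are unique. This gives independence of $N$ and $z_0$, the group law, and $\tilde P^z=(P^z)^\top$.

Parts (a) and (d) now follow from the bounds on $e^{t\psi}$ and $\chi e^{\pm t\psi}$, by taking $N$ large and transposing where needed. For (d) we use $\operatorname{Re}\psi=-(\alpha(x)+o(1))\log|\xi|$.

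(b) Differentiating $\|P^{i\tau}f\|^2_{L^2(\varpi)}$ and using Assumption 1(b) gives $\|P^{i\tau}\|\lesssim e^{\theta_0|\tau|}$ with $\theta_0<\pi$. We also have
$$[A,P^{i\tau}]=i\int_0^\tau P^{i(\tau-\sigma)}[A,L]P^{i\sigma}\,d\sigma .\tag{4.4}$$
For $A=\langle D\rangle^s$, the commutator $[A,L]$ has order $s-1/2$. By induction, $P^{i\tau}$ has norm $\lesssim(1+|\tau|)^{2s}e^{\theta_0|\tau|}$ on $H^s$ for $2s\in\mathbb N$. The same holds for the transpose, so duality and interpolation cover all $s$.

Now iterate (4.4) with $A=D_j$ or $A=\chi$. This expresses $\mathrm{ad}_A^NP^{i\tau}$ through integrals of products
$$P^{i\tau_0}(\mathrm{ad}_A^{N_1}L)P^{i\tau_1}\cdots(\mathrm{ad}_A^{N_k}L)P^{i\tau_k},\qquad \textstyle\sum N_j=N,\quad\sum|\tau_j|=|\tau|.$$
The symbol of $\mathrm{ad}_A^{N_j}L$ lies in $S^{0+}$ for $A=D_j$, and in $S^{-N_j+}$ for $A=\chi$. Any $\theta\in(\theta_0,\pi)$ absorbs the polynomial factors in $\tau$.

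(c) The symbols of $T_U=U^{3/4}(I-K_U)$ are bounded in $S^{3/4}$. In each term of the expansion of $E_N(t)T_UE_N(-t)$, the factors $e^{t\psi}$ and $e^{-t\psi}$ cancel. The leading term is $T_U$, and the others are bounded in $S^{-1/4+\varepsilon}$. For large $N$ all remainders are bounded on $L^2$. Hence $\|P^tT_UP^{-t}-T_U\|\lesssim1$. ∎

**5 Lemma.** *$(P^t)_{t\ge0}$ is the transition semigroup of the process. The kernel $P(x,dy)$ dominates $c\,dy$ for some $c>0$ and has a smooth density off the diagonal. The invariant density $\mu$ is smooth and positive.*

*Proof.* By the maximum principle, $(P^t)_{t\ge0}$ is a Feller semigroup. Applying the martingale problem to $(s,x)\mapsto P^{t-s}f(x)$ shows that every process with generator $L$ has these transition operators. Smoothness off the diagonal follows from (4.1).

Let $c_0=\inf\nu$, and let $P_0^t$ be the semigroup of the kernel $\nu-c_0$. Its construction needs only the upper bounds in Assumption 1(a). Duhamel's formula gives
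$$P=e^{-c_0}P_0^1+c_0\int_0^1e^{-c_0s}JP_0^s\,ds .$$
The kernel $JP_0^s$ has density $(P_0^s)^\top1$, which exceeds $1/2$ for small $s$. So $P(x,dy)\ge c\,dy$, and there is a unique invariant law $\mu\ge c$.

For large $|\xi|$ we have $|\psi|\ge c_0/2$. Choose $q\in S^{0+}$ equal to $1/\psi$ there. Then $L\,\mathrm{Op}(q)=I+T$ with $T$ of order $-1/2$. From $L^\top\mu=0$ we get $\mu=-T^\top\mu$, so $\mu$ is smooth. ∎

In particular, $P^t$ is a contraction of $L^2(\mu)$ for $t\ge0$, and both marginals of $M$ equal $\mu$. Doeblin's condition gives, for any initial law,
$$\mathbb E\Big|\frac1n\sum_{i=1}^ng(X_{i-1})-\int g\mu\Big|^2\lesssim\frac{\|g\|_\infty^2}n .\tag{4.5}$$

### 4.2 The deconvolution operator

Put $Q_t=(P^\top)^t\otimes P^{1-t}$ and $\mathcal C=\int_0^1Q_t\,dt$. Mellin representations of resolvents are classical (Prüss and Sohr 1990). A version of (4.6) for positive matrices appears in Sutter, Berta and Tomamichel (2017).

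**6 Lemma.** *The family $\{(1+s)R_s:s>0\}$ has order $m$, and $L=\int_0^\infty((1+s)^{-1}-R_s)\,ds$. Moreover $\mathcal D=\mathcal C^{-1}$, and for every $w\in(0,1)$,*
$$\mathcal D=\frac\pi{2i}\int_{\operatorname{Re}z=w}(P^\top)^{-z}\otimes P^{z-1}\,\frac{dz}{\sin^2\pi z}\,.\tag{4.6}$$

*Proof.* For non-integer $c$, let
$$I_c(s)=\frac1{2i}\int_{\operatorname{Re}z=c}s^{z-1}P^{-z}\frac{dz}{\sin\pi z}.$$
This integral converges, and its contour can be moved, because $\theta<\pi$. A change of variable gives
$$(P+s)I_{1/2}=\frac1{2i}\Big(\int_{\operatorname{Re}z=1/2}-\int_{\operatorname{Re}z=-1/2}\Big)\frac{s^zP^{-z}}{\sin\pi z}\,dz=I .$$
Taking residues at $1$ and at $0$, we find
$$R_s=I_{1/2}=P^{-1}+I_{3/2}=s^{-1}+I_{-1/2}.$$
The second form for $s\le1$ and the third for $s\ge1$ give the order. They also give
$$\int_0^1R_s\,ds+\int_1^\infty(R_s-s^{-1})\,ds=\pi\operatorname*{Res}_{z=0}\frac{P^{-z}}{z\sin\pi z}=-L,$$
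which is the formula for $L$.

In the definition of $\mathcal D$, insert $R_s^\top=I_w^\top$ and $R_s=I_{1-w}$. Parseval's formula in the variable $\log s$ yields (4.6).

Finally, let $\Phi(z)=\int_0^z(P^\top)^{-v}\otimes P^v\,dv$. By (4.6),
$$\mathcal D\mathcal C=\mathcal C\mathcal D=\frac\pi{2i}\int_{\operatorname{Re}z=w}\frac{\Phi(z)-\Phi(z-1)}{\sin^2\pi z}\,dz=\Phi'(0)=I.\qquad∎$$

Moving the contour in (4.6) across the double pole at zero gives
$$\mathcal D=(1\otimes P^{-1})(1\otimes L-L^\top\otimes1)+\frac\pi{2i}\int_{\operatorname{Re}z=-1/2}(P^\top)^{-z}\otimes P^{z-1}\frac{dz}{\sin^2\pi z}.\tag{4.7}$$
On the new contour, the first factor has $L^2$-norm $\lesssim e^{\theta|\operatorname{Im}z|}$. Crossing the pole at one gives the mirror formula, with the two variables exchanged.

Next define
$$\|G\|_\sharp=\|G\|+\|(L^\top\otimes1)G\|_{L^2\otimes H^{-1}}+\|(1\otimes L)G\|_{H^{-1}\otimes L^2}.$$
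Both $\mathcal C$ and $(L^\top\otimes1-1\otimes L)\mathcal C=P^\top\otimes1-1\otimes P$ are bounded on $L^2$, and $L$ maps $L^2$ to $H^{-1}$. Therefore
$$\|\mathcal CG\|_\sharp\lesssim\|G\|.\tag{4.8}$$

The following proposition identifies the variance of the problem with a plain $L^2$-norm.

**7 Proposition.** *Let $F\in L^2(\mathbb T^2)$ vanish on $\{|x-y|<\rho\}$. The following hold with constants independent of $F$ and $U$.*

(a) *If $\mathcal DF-c\otimes1\in L^2$ for some distribution $c$ on $\mathbb T$, then $\|F\|\lesssim\|\mathcal DF\|\lesssim\|\mathcal DF-c\otimes1\|$.*

(b) *If $F$ is smooth, then $\|\mathcal DF\|_{L^2(M)}\lesssim\|\mathcal DF\|$.*

(c) *If $\mathcal DF\in L^2$, then $\|\mathcal DF_U-(\mathcal DF)_U\|\lesssim U^{-1/2}\|\mathcal DF\|$.*

(d) *If $\mathcal DF\in L^2$, then $\zeta_{F_U}$ converges in $L^2(M)$ to a limit $\zeta_F$, and*
$$\sup_U\|\zeta_{F_U}\|_{L^2(M)}\lesssim\|\mathcal DF\|\lesssim\|\zeta_F\|_{L^2(M)} .$$

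*Proof.* (a) The first inequality follows from (4.8). Since $P^t1=1$, we have
$$G:=\mathcal C(\mathcal DF-c\otimes1)=F-\tilde c\otimes1$$
for a distribution $\tilde c$. Let $\eta$ run through a fine finite smooth partition of unity. For each $\eta$, choose a smooth $\phi$ with $\int\phi=1$ such that $F=0$ on $\operatorname{supp}\eta\times\operatorname{supp}\phi$. Then $\eta\tilde c=-\eta\int G(\cdot,y)\phi(y)\,dy$.

The commutator $[L^\top,\eta]$ is bounded, so $\|\tilde c\|+\|L^\top\tilde c\|\lesssim\|G\|_\sharp$. Applying (4.7) to $c\otimes1=\mathcal D(\tilde c\otimes1)$ gives $\|c\|\lesssim\|G\|_\sharp$. By (4.8), $\|G\|_\sharp\lesssim\|\mathcal DF-c\otimes1\|$, and (a) follows.

(b) Away from the diagonal, $M$ has a bounded density. So it suffices to bound $(\eta\otimes\eta)\mathcal DF$ for a cutoff $\eta$ whose support has diameter less than $\rho/4$.

Take $\tilde\eta=1$ near $\operatorname{supp}\eta$, with support of diameter less than $\rho/2$. Split $F=F_1+F_2$ with $F_1=(\tilde\eta\otimes1)F$. Then $F_1=(1\otimes\chi)F_1$ for a cutoff $\chi$ whose support is disjoint from that of $\eta$. By (4.1), the second factor of each term in (4.7) is smoothing when placed between $\eta$ and $\chi$. Hence
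$$\|(1\otimes\eta)\mathcal DF_1\|_{L^2\otimes H^d}\lesssim\|F_1\|+\|(L^\top\otimes1)F_1\|_{L^2\otimes H^{-1}}\lesssim\|F\|_\sharp\lesssim\|\mathcal DF\|.$$
Also, for any smooth $G$,
$$\int G^2\,dM\le\int\sup_yG(x,y)^2\,\mu(x)\,dx\lesssim\|G\|^2_{L^2\otimes H^d}.$$
This settles $F_1$. The $x$-support of $F_2$ avoids $\operatorname{supp}\eta$, so the mirror formula and the second marginal of $M$ settle $F_2$.

(c) Put $\mathbf K=K_U\otimes K_U$ and $T_t=Q_t^{-1}\mathbf KQ_t-\mathbf K$. With $G=\mathcal DF$,
$$\mathcal DF_U-(\mathcal DF)_U=\mathcal D(\mathbf K\mathcal C-\mathcal C\mathbf K)G=\int_0^1\mathcal DQ_t\,T_tG\,dt .$$
By Lemma 4(c), $\|T_t\|\lesssim U^{-3/4}$. By Lemma 4(a), the norm of $T_t:L^2\to H^1\otimes H^1$ is at most a fixed power of $U$. Interpolation gives a fixed $r>0$ with $\|T_t\|_{L^2\to H^r\otimes H^r}\lesssim U^{-1/2}$.

By (4.6), $\mathcal DQ_t$ is a contour integral of $(P^\top)^{t-z}\otimes P^{z-t}$. Choose $w=(1-2\varepsilon)t+\varepsilon\in[\varepsilon,1-\varepsilon]$, so that $|t-w|\le\varepsilon$. For small $\varepsilon$, Lemma 4(a,b) shows that $\mathcal DQ_t$ maps $H^r\otimes H^r$ to $L^2$, uniformly in $t$. This proves (c).

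(d) Let $\omega(x,y)$ be smooth, equal to $0$ for $|x-y|<\rho/3$ and to $1$ for $|x-y|>2\rho/3$. Away from zero, the convolution kernel of $K_U$ and its derivatives are $O(U^{-\infty})$. Thus, in every Sobolev norm,
$$(1-\omega)F_U=O(U^{-\infty})\|F\|.\tag{4.9}$$
By (c), $\mathcal DF_U\to\mathcal DF$ in $L^2$ and $\|\mathcal DF_U\|\lesssim\|\mathcal DF\|$. Apply (b), with $\rho/3$ in place of $\rho$, to $\omega F_U$ and to $\omega(F_U-F_{U'})$. This gives the upper bound and the Cauchy property.

Since $P(x,dy)\ge c\,dy$, we have $\|\zeta_{F_U}\|_{L^2(M)}\gtrsim\|\mathcal DF_U-(1\otimes J)\mathcal DF_U\|$. Let $U\to\infty$ and use (a). ∎

### 4.3 Convergence of the finite-dimensional distributions

The choice of $\delta$ ensures that $U^{8m+12d}=o(n)$.

#### 4.3.1 Approximation error

With $\omega$ as in (4.9), the function $\omega\nu$ is smooth. So, for $F$ vanishing on $\{|x-y|<\rho\}$,
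$$\langle L,F_U\rangle=\langle(\omega\nu)_U,F\rangle+O(U^{-\infty})\|F\|=\nu(F)+O(U^{-\infty})\|F\|.\tag{4.10}$$

#### 4.3.2 Linearisation and remainder term

Let $A_s=\Pi_{4U}(P+s)|_{V_{2U}}$, and write $\hat A_s=\hat P+s=A_s+E$. Put $\Gamma=\Pi_{4U}\mu\Pi_{4U}$, which is bounded below on $V_{4U}$. For $u\in V_{2U}$ and $v,v'\in V_{4U}$ define
$$\langle v,\hat\Gamma v'\rangle=\frac1n\sum_i(vv')(X_{i-1}),\qquad
\langle v,Wu\rangle=\frac1n\sum_iv(X_{i-1})\big(u(X_i)-Pu(X_{i-1})\big).$$
In the trigonometric basis, $\hat\Gamma-\Gamma$ and $W$ have $O(U^{2d})$ entries. Each has second moment $O(1/n)$, by (4.5) or by the martingale property. The normal equations and (4.2) give $E=\hat\Gamma^{-1}W+O_P(U^{-\infty})$. Hence
$$\|E\|=O_P(U^dn^{-1/2}),\qquad\|E-\Gamma^{-1}W\|=O_P(U^{2d}/n).\tag{4.11}$$

For $u\in V_{2U}$, Lemma 6 and (4.2) give
$$(1+s)\|u\|\lesssim\|(P+s)u\|_{H^m}\lesssim U^m\|A_su\|+O(U^{-\infty})\|u\|.$$
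Since $U^m\|E\|\to0$ in probability, with probability tending to one all $\hat A_s$, $s\ge0$, are injective and $\|\hat A_s^+\|\lesssim U^m/(1+s)$. We work on this event.

Take unit vectors $f,g\in V_U$, and put
$$u_s=\Pi_{2U}R_sg,\qquad w_s=\Pi_{4U}R_s^\top f,\qquad v_s=\Pi_{2U}R_sR_s^\top f .$$
Then $\|u_s\|+\|w_s\|\lesssim U^m/(1+s)$ and $\|v_s\|\lesssim U^{2m}/(1+s)^2$. By (4.2), using $R_sg=(g-PR_sg)/s$ for $s\ge1$, we have $R_sg-u_s=O(U^{-\infty})/(1+s)^2$. Again by (4.2),
$$A_su_s=g+\frac{O(U^{-\infty})}{1+s},\qquad A_s^\top w_s=f+O(U^{-\infty}),\qquad A_sv_s=w_s+\frac{O(U^{-\infty})}{1+s}.$$

Apply the left inverse $\hat A_s^+$ to $\hat A_su_s=A_su_s+Eu_s$. The first relation yields
$$(\hat L-L)g=\int_0^\infty(R_sg-\hat A_s^+g)\,ds=\int_0^\infty\hat A_s^+Eu_s\,ds+O(U^{-\infty}).$$
The second relation yields
$$(\hat A_s^+)^\top f=\hat A_s\hat A_s^+w_s-(\hat A_s^+)^\top E^\top w_s+\frac{O(U^{-\infty})}{1+s}.$$
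Here $\hat A_s\hat A_s^+$ is the orthogonal projection onto the range of $\hat A_s$. So $\|w_s-\hat A_s\hat A_s^+w_s\|\le\|w_s-\hat A_sv_s\|$, and the third relation gives
$$\|(\hat A_s^+)^\top f-w_s\|\lesssim\frac{U^{2m}\|E\|+O(U^{-\infty})}{1+s}.$$
Together with (4.11), this shows that uniformly in $f$ and $g$,
$$\langle f,(\hat L-L)g\rangle=\int_0^\infty\langle\Gamma^{-1}w_s,Wu_s\rangle\,ds+O_P(U^{3m+2d}/n).\tag{4.12}$$

By (4.2), $\Gamma\Pi_{4U}\mu^{-1}R_s^\top f=w_s+O(U^{-\infty})/(1+s)$. Thus $\Gamma^{-1}w_s$ and $u_s$ differ from $\mu^{-1}R_s^\top f$ and $R_sg$ by $O(U^{-\infty})/(1+s)$ in the supremum norm. The integral in (4.12) therefore equals
$$\frac1n\sum_i\zeta_{f\otimes g}(X_{i-1},X_i)+O(U^{-\infty}).$$

Expand $F_U$ by its singular value decomposition. Its singular values sum to $O(U^{d/2})\|F\|$. With (4.10), we obtain uniformly over $\mathcal F$
$$\sqrt n\big(\hat\nu_n(F)-\nu(F)\big)=Z_n(F)+o_P(1),\qquad Z_n(F)=\frac1{\sqrt n}\sum_{i=1}^n\zeta_{F_U}(X_{i-1},X_i).\tag{4.13}$$

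#### 4.3.3 Main stochastic term

$Z_n(F)$ is a sum of martingale differences. By Lemma 6 and Sobolev embedding,
$$\|\zeta_{F_U}\|_\infty\le B_n\|F\|,\qquad B_n\lesssim U^{2m+2d}=o(n^{1/4}).\tag{4.14}$$
Let $V_n(F)$ be its predictable variation. This is a quadratic form on a space of dimension $O(U^{2d})$. Applying (4.5) to its entries gives
$$\sup_{\|F\|\le1}\big|V_n(F)-\|\zeta_{F_U}\|^2_{L^2(M)}\big|=O_P(U^{2d}B_n^2/\sqrt n)=o_P(1).\tag{4.15}$$

Now assume (i). By Proposition 7(d), $V_n(F)\to\|\zeta_F\|^2_{L^2(M)}$ in probability for every $F$ in the span of $\mathcal F$. The martingale central limit theorem and the Cramér–Wold device give convergence of the finite-dimensional distributions to those of $\mathbb G$.

### 4.4 Tightness of the linear term

We have $\mathbb E\sup_{\|F\|\le1}Z_n(F)^2\lesssim U^{2d}B_n^2=o(\sqrt n)$. Let $\Omega_n$ be the event on which the supremum in (4.15) is at most one and $|Z_n(F)|\le n^{1/4}\|F\|$ for all $F$. Then $\Pr(\Omega_n)\to1$.

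Freedman's (1975) inequality states that a martingale $Z$ with increments bounded by $c$ and predictable variation $V$ satisfies
$$\Pr(|Z|\ge x,\ V\le v)\le2e^{-x^2/(2v+2cx)}.$$
For $F$ in the span of $\mathcal F$, Proposition 7 gives $V_n(F)\lesssim\|\mathcal DF\|^2$ on $\Omega_n$. By (4.14), the increments of $Z_n(F)$ are $\lesssim n^{-1/4}\|\mathcal DF\|$. Hence, for $x\le Cn^{1/4}$,
$$\Pr\big(|Z_n(F)|1_{\Omega_n}>x\|\mathcal DF\|\big)\le2e^{-c'x^2}.$$
For larger $x$ the event is empty by the definition of $\Omega_n$. So the bound holds for all $x$.

Talagrand's comparison theorem (1987, Theorem 15) says that the expected oscillation of a process with subgaussian increments is at most a constant times that of a Gaussian process with the same metric. Apply it on
$$\mathcal F_\eta=\{F-F':F,F'\in\mathcal F,\ \|\mathcal D(F-F')\|\le\eta\}.$$
By (i), uniformly in large $n$,
$$\mathbb E\sup_{\mathcal F_\eta}|Z_n|1_{\Omega_n}\lesssim\mathbb E\sup_{G\in\mathcal F_\eta}\mathbb W(\mathcal DG)\to0\qquad(\eta\to0).$$
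Pregaussian sets are totally bounded. Theorems 1.5.4 and 1.5.7 of van der Vaart and Wellner (1996), together with (4.13), now give $\sqrt n(\hat\nu_n-\nu)\to^{\mathcal L}\mathbb G$.

### 4.5 Efficiency and necessity

**Local asymptotic normality.** For smooth $b$, let $Bf(x)=\int b(x,y)(f(y)-f(x))\,dy$. The transition operator of $\nu+hb$ is the Dyson series
$$\sum_{k\ge0}h^k\int_{t_0+\dots+t_k=1}P^{t_0}BP^{t_1}\cdots BP^{t_k}.$$
As kernels, $|B|\le\|b\|_\infty(I+J)$. Since $\mu$ is invariant and bounded above and below, $JP^t\lesssim J\lesssim P$. So the $k$-th integral is dominated by $C(2\|b\|_\infty)^kP/k!$.

The one-step likelihood ratio is therefore $1+hS_b(x,y)+O(h^2)$, uniformly in $(x,y)$. The score $S_b$ is bounded and is given by
$$S_b(x,y)P(x,dy)=\dot P_b(x,dy),\qquad\dot P_b=\int_0^1P^tBP^{1-t}dt .$$
Both $S_b$ and the remainder are centred under $P(x,\cdot)$. Thus the log-likelihood ratio of $\nu_{n,b}$ to $\nu$ is
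$$n^{-1/2}\sum_iS_b(X_{i-1},X_i)-\tfrac12\|S_b\|^2_{L^2(M)}+o_P(1),$$
and the sum is asymptotically normal.

**Regularity.** For smooth $G$ we have $\langle\dot P_b,G\rangle=\langle B,\mathcal CG\rangle$. Hence
$$\int\zeta_{F_U}S_b\,dM=\langle\dot P_b,\mathcal DF_U\rangle=\langle B,F_U\rangle .$$
If $\mathcal DF\in L^2$, letting $U\to\infty$ and using (4.9) gives
$$\int\zeta_FS_b\,dM=\langle F,b\rangle=\sqrt n\,\big(\nu_{n,b}(F)-\nu(F)\big).\tag{4.16}$$
Under (i), the argument of Section 4.3.3 applies jointly to $Z_n$ and the score. By (4.16) and Le Cam's third lemma, $\hat\nu_n$ is regular. So (i) implies (ii).

**The tangent space.** Let $k\in C^\infty(\mathbb T^2)$ satisfy $\int k(x,y)\,dy=0$, and put $b=\mathcal D^\top k$. Then $b$ is smooth. It also satisfies $\int b(x,y)\,dy=0$, because $\mathcal D$ preserves functions of $x$ alone. Consequently $\dot P_b$ has kernel $\mathcal C^\top b=k$, and by Lemma 5,
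$$\|S_b\|_{L^2(M)}\lesssim\|k\|,\qquad\langle F,b\rangle=\langle\mathcal DF,k\rangle .\tag{4.17}$$

We claim that the scores are dense among the functions in $L^2(M)$ that are centred under $P(x,\cdot)$. Let $\xi$ be such a function, orthogonal to all scores. The directions just constructed give $\iint\mu(x)\xi k=0$ for all such $k$. So $\xi=c(x)+c'(x)1_{\{y=x\}}$ for some functions $c,c'$.

For general $b$, put $\lambda(x)=\int b(x,y)\,dy$. The operator $T=\dot P_b+\lambda P$ is the sum of a smoothing operator and $-\int_0^1[P^t,\lambda]P^{1-t}dt$. It therefore has negative order, and $\|Te^{2\pi il\cdot}\|\to0$ as $|l|\to\infty$. The averages of $e^{-2\pi il\cdot x}(Te^{2\pi il\cdot})(x)$ over $|l|_\infty\le N$ converge pointwise to the atom $T(x,\{x\})$. So this atom vanishes almost everywhere.

Orthogonality now reads $\int\mu(x)c'(x)\lambda(x)P(x,\{x\})\,dx=0$ for all smooth $\lambda$. Hence $\xi=c(x)$ $M$-almost everywhere, and centring forces $\xi=0$. This proves the claim. In view of (4.16), $\zeta_F$ is the efficient influence function.

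**Necessity.** Suppose that $\|S_b\|_{L^2(M)}\le1/2$ and $|\langle F,b\rangle|>2R$. By local asymptotic normality, the total variation distance between the laws of the data under $\nu$ and $\nu_{n,b}$ has a limit below $1/5$. The two target values are more than $2R/\sqrt n$ apart. So the two error probabilities in (2.1) add up to at least $4/5$ for large $n$, and (2.1) holds.

If no such $b$ exists for some $R$, then
$$|\langle F,b\rangle|\le4R\,\|S_b\|_{L^2(M)}\quad\text{for all }b.\tag{4.18}$$
By (4.17), this implies $\mathcal DF-(1\otimes J)\mathcal DF\in L^2$. Proposition 7(a) then gives $\mathcal DF\in L^2$. This proves the last assertion of Theorem 2.

Finally assume (ii), and let $Z$ be the limit of a regular estimator. Choose $R$ with $\Pr(\|Z\|_{\mathcal F}\ge R)<1/3$. By the portmanteau theorem, (2.1) fails for this $R$, for every $b$ and every $F\in\mathcal F$. So (4.18) holds uniformly over $\mathcal F$. In particular $\mathcal D\mathcal F\subset L^2$, and $S_b\mapsto(\langle F,b\rangle)_{F}$ is a continuous linear map into $\ell^\infty(\mathcal F)$.

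This continuity and local asymptotic normality are the hypotheses of the convolution theorem (van der Vaart and Wellner 1996, Theorem 3.11.2). It states that $Z$ is distributed as a sum of two independent tight variables, one of them centred Gaussian with the covariance of the efficient influence functions. Thus $\mathbb G$ is tight, and the efficiency statement holds.

By Proposition 7(d) and the Sudakov–Fernique inequality, the expected supremum and the expected modulus of continuity of $\mathbb W(\mathcal DF)$ are controlled by those of $\mathbb G$. This gives (i) and completes the proof of Theorem 2. ∎

### 4.6 Proof of Theorem 3

We first derive two Sobolev estimates. If $\alpha\le a_i$ on $\operatorname{supp}\chi_i$, then (4.6) and Lemma 4(b,d) give, for each $w\in(0,1)$,
$$\|\mathcal D(\chi_1\otimes\chi_2)F\|\lesssim\|F\|_{H^{a_1w+\varepsilon}\otimes H^{a_2(1-w)+\varepsilon}}.\tag{4.19}$$
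Suppose instead that $\alpha\ge a_i$ on $\operatorname{supp}\chi_i$. Write $G=(\chi_1\otimes\chi_2)F=\int_0^1(\chi_1\otimes\chi_2)Q_t\mathcal DF\,dt$. By Lemma 4(d), and since a geometric mean is at least the minimum,
$$\sum_{k,l}\frac{\min(\langle k\rangle^{a_1},\langle l\rangle^{a_2})^2}{(\langle k\rangle\langle l\rangle)^{2\varepsilon}}\,|\hat G(k,l)|^2\lesssim\|\mathcal DF\|^2 .\tag{4.20}$$

**Sufficiency.** Indicators of boxes are bounded in $H^r$ for every $r<1/2$. By interpolation with $L^2$, they are Hölder continuous in $H^r$ as functions of their corners. So whenever (4.19) requires less than half a derivative of each indicator, $\mathcal D\mathcal F$ has polynomial covering numbers. It is then pregaussian by Dudley's criterion.

In (a), we need a $w$ with $a_1w<1/2$ and $a_2(1-w)<1/2$. One exists exactly when $\mathrm{hm}(a_1,a_2)<1$.

In (b), localise with a fine partition of unity and use $H^{r_1+r_2}(\mathbb T^2)\subset H^{r_1}\otimes H^{r_2}$. On each piece we need $a_1w+a_2(1-w)<1/2$. This is possible when $\min(a_1,a_2)<1/2$.

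In (c), take $w$ close to one.

**Necessity.** By continuity of $\alpha$, we may move the given boundary points into the relative interiors of faces. Take nonnegative bumps $\chi_1,\chi_2$ with small supports around the departure and arrival points. Choose lower bounds $a_i$ for $\alpha$ on these supports that still satisfy the strict inequality.

In (a), let $e,e'$ be the normals to the two faces. Integration by parts gives $|\hat G(je,j'e')|\asymp1/(jj')$ for large $j,j'$. The terms of (4.20) with $j\asymp R^{1/a_1}$ and $j'\asymp R^{1/a_2}$ add up to
$$\gtrsim R^{\,2-(1+2\varepsilon)(1/a_1+1/a_2)}.$$
This is unbounded in $R$ when $\mathrm{hm}(a_1,a_2)>1$ and $\varepsilon$ is small.

In (b), let $e$ be the normal to the face of $B$. Then $|\hat G(-je,je)|\asymp1/j$ for large $j$. So the left side of (4.20) is at least a multiple of $\sum_jj^{2\min(a_1,a_2)-2-4\varepsilon}$, which diverges when $\min(a_1,a_2)>1/2$ and $\varepsilon$ is small.

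In both cases $\mathcal DF\notin L^2$, and Theorem 2 gives (2.1). ∎
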